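\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sk}{\mathrm{Sk}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{subsection}
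\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\begin{document}
\title[An optimal connectedness theorem]{An optimal connectedness theorem for the Kontsevich--Soibelman skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a non-zero $m$-pluricanonical form on a smooth and proper variety $X$ over a complete discretely valued field. In residue characteristic zero, we prove that the Kontsevich--Soibelman skeleton of $(X,\omega)$ is a union of at most $P_m(X)$ polyhedra, each pure-dimensional and connected in codimension one. The bound is optimal: a non-empty finite complex has the homotopy type of the skeleton of a canonical form on a variety of geometric genus at most $g$ if and only if it has at most $g$ connected components. In every positive residue characteristic the connectedness theorem of Musta\c{t}\u{a} and Nicaise fails: after a finite extension of the base field, every non-empty finite complex is homeomorphic to the skeleton of a variety of geometric genus one.
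\end{abstract}

\maketitle

\section{Introduction}
\subsection{The skeleton of a pluricanonical form}
Let $K$ be a complete discretely valued field with residue field $k$, and let $X$ be a smooth, proper, geometrically connected $K$-variety. Extending a construction of Kontsevich and Soibelman \cite{KS}, Musta\c{t}\u{a} and Nicaise \cite{MN} attached to a non-zero pluricanonical form $\omega$ on $X$ a weight function, and a skeleton $\Sk(X,\omega)\subset X^{\an}$ on which the weight is minimal. Their connectedness theorem \cite[5.3.4]{MN} says that $\Sk(X,\omega)$ is connected under three assumptions: $\omega$ is a canonical form, $p_g(X)=1$, and $k$ has characteristic zero. In this paper we remove the first two assumptions, strengthen the conclusion, and show that the resulting bound is sharp. We also show that without the third assumption the topology of the skeleton is arbitrary.

\subsection{The work of Nicaise and Xu}
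More is known when $\operatorname{char}k=0$ and $X$ is projective with trivial canonical sheaf. Nicaise and Xu proved that the skeleton is then a pseudo-manifold with boundary and a strong deformation retract of $X^{\an}$ \cite[4.2.4]{NX}. If the canonical sheaf is semi-ample, the union of the skeleta of all pluricanonical forms is still a strong deformation retract \cite[Theorem 24]{KNX}. These proofs use good minimal models, whose existence has now been announced in general (see \cite{HJL} and the work of OpenAI cited there). However, the pseudo-manifold property comes from the structure of log Calabi--Yau pairs, whereas a variety of geometric genus one can have any non-negative Kodaira dimension. In fact, this property fails in geometric genus one (Example \ref{ex-dunce}).

\subsection{The connectedness theorem}
We call a compact polyhedron \emph{strongly connected} if it is pure-dimensional and connected in codimension one. Assume that $\operatorname{char}k=0$, and let $\omega$ be an $m$-pluricanonical form with divisor $Z$. Our first main result (Theorem \ref{thm-main}) is that $\Sk(X,\omega)$ is a union of at most
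\[h^0(X,\mathcal{O}_X(\lceil Z/m\rceil))\leq P_m(X)\]
strongly connected polyhedra. In particular, it is strongly connected under the hypotheses of the theorem of Musta\c{t}\u{a} and Nicaise. For instance, it cannot consist of two triangles meeting at a vertex, or of a triangle with a protruding edge.

For $m=1$, the bound on the number of connected components can already be read off from the proof in \cite{MN}, and we also use the torsion-free theorem proved there. The additional ingredient is Deligne's splitting of a mixed Hodge structure, which lets us decompose a form on the special fiber into forms with strongly connected supports. The weight spectral sequence was applied to dual complexes by Hacking \cite{Ha} and Payne \cite{Pa}, among others, and a related use of top-dimensional cycles to bound connectivity appears in \cite{Le}. The equality $h^0(\lceil Z/m\rceil)=1$ is the rank condition in Ambro's definition of an lc-trivial fibration \cite{Am}.

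\subsection{Skeleta with prescribed topology}
Our second result is a converse. In residue characteristic zero, every non-empty finite $\Delta$-complex with $r$ maximal simplices is the skeleton of a canonical form on a variety with $p_g\leq r$ (Theorem \ref{thm-real}). It follows that the number of connected components is the \emph{only} restriction that a bound on the geometric genus imposes on the homotopy type of the skeleton (Corollary \ref{cor-homotopy}). Arbitrary complexes were realized as dual complexes of normal crossings divisors in \cite{Ko2,Pa}. Degenerations are more rigid, as Cartwright's obstructions for surfaces show \cite{Ca}, and here we must also control the genus. We do this by dividing by a large finite group, provided by a theorem of Herwig \cite{He}.

Our third result concerns residue characteristic $p>0$, with $K$ of characteristic $0$ or $p$. After a finite extension of $K$, every non-empty finite simplicial complex is homeomorphic to the skeleton of a smooth projective variety with $p_g=1$, and every non-empty finite set already occurs for surfaces (Theorem \ref{thm-p}). The examples are genus one fibrations whose multiple fibers become wild under reduction. That the geometric genus can jump in families of elliptic surfaces with wild fibers goes back to Katsura and Ueno \cite{KU}. The effect of wild ramification on weights is studied in \cite{Te2,Wa}.

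\subsection{Further questions}
In residue characteristic zero we classify skeleta up to homotopy, but not up to homeomorphism. We do not know if every strongly connected polyhedron is the skeleton of a variety of geometric genus one.

\subsection{Structure of the paper}
Section \ref{sec-weights} collects rules for computing weights. The connectedness theorem is proved in Section \ref{sec-conn} and its converse in Section \ref{sec-real}. Section \ref{sec-p} treats positive residue characteristic and depends only on Section \ref{sec-weights}.

\subsection{Notation}
\sss We write $R$ for the valuation ring of $K$, $\mathfrak{m}$ for its maximal ideal and $t$ for a uniformizer. The valuation $v$ of $K$ satisfies $v(t)=1$. An $sncd$-model is a regular $R$-model whose special fiber has strict normal crossings. A stratum of a strict normal crossings divisor is a connected component of an intersection of its prime components. We set $P_m(X)=h^0(X,\omega_X^{\otimes m})$, $p_g=P_1$ and $\dlog g=dg/g$. References to \cite{MN} follow the numbering of the arXiv version.

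\section{Weights of divisorial points}\label{sec-weights}
\subsection{Some reminders on the weight function}
\sss Let $X$ be a connected smooth $K$-variety. A point $x\in X^{\an}$ above the generic point of $X$ is called birational; it is a real valuation $v_x$ on $K(X)$ extending $v$. It is divisorial if $v_x=\ord_E/N$, where $E$ is a component of multiplicity $N$ in the special fiber of a regular model $\cX$. For a non-zero rational $m$-pluricanonical form $\omega$, viewed as a rational section of $\omega_{\cX/R}^{\otimes m}$, one puts
\[\wt_\omega(x)=\frac{\ord_E(\omega)+m}{N}.\]
Thus $\wt_{f\omega}(x)=\wt_\omega(x)+v_x(f)$ and $\wt_{\omega^{\otimes e}}=e\,\wt_\omega$. The infimum of the weights is denoted by $\wt_\omega(X)$, and the divisorial points where it is reached are called essential. Their closure in the space of birational points is $\Sk(X,\omega)$. All these notions depend only on $K(X)$ and $\omega$.

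\sss\label{sss-MN} The Berkovich skeleton $\Sk(\cX)\subset X^{\an}$ of an $sncd$-model is identified with the dual complex of $\cX_k$. Its faces correspond to the strata, and the functions $x\mapsto v_x(E)$ are affine coordinates on them. We use the following results.
\begin{enumerate}
\item[(a)] \cite[4.2.8]{MN} If a divisorial point $x$ has a center on $\cX$, then
\[\wt_\omega(x)\geq v_x(\dv_{\cX}(\omega)+m(\cX_k)_{\red}),\]
with equality if and only if $x\in\Sk(\cX)$.
\item[(b)] \cite[4.5.5]{MN} Let $\cX$ be proper and let $\omega$ be regular on $X$. Then $w=\wt_\omega(X)$ is rational and is reached. The $\Q$-divisor $\dv_{\cX}(\omega)+m(\cX_k)_{\red}-w\cX_k$ is effective, and $\Sk(X,\omega)$ is the union of the faces of $\Sk(\cX)$ whose strata are not contained in its support.
\item[(c)] \cite[5.2.7]{MN} If $\operatorname{char}k=0$ and $\cX$ is a regular proper flat $R$-scheme, then $H^1(\cX,\omega_{\cX/R})$ is a free $R$-module.
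\end{enumerate}
Let $X$ be proper and let $\omega$ be a canonical form. We say that $(X,\omega)$ has \emph{good reduction} if $\omega$ generates the relative canonical sheaf of a smooth proper model. By (a), we then have $\wt_\omega(X)=1$, and the special fiber defines the only essential point.

\subsection{Covers, fibrations and base change}
\sss A birational point is divisorial if and only if its residue field has transcendence degree $n=\dim X$ over $k$. Indeed, if $g_1,\ldots,g_n$ have algebraically independent residues, the point comes from a component of the special fiber of the normalization of $\operatorname{Spec}R[g_1,\ldots,g_n]$ in $K(X)$. By Abhyankar's inequality, dominant rational maps therefore preserve divisorial points. Under a generically finite one, every divisorial point has a preimage, and all its preimages are divisorial. Variants of the next lemmas can be found in \cite{BM,Te2,Wa}.

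\begin{lemma}\label{lem-cover}
Let $h\colon Y\dashrightarrow X$ be dominant and generically \'etale. Then $\wt_{h^*\omega}(y)\geq\wt_\omega(h(y))$ for every divisorial point $y$, with equality if $\operatorname{char}k=0$.
\end{lemma}
\begin{proof}
Let $F$ and $E$ be divisors defining $y$ and $h(y)$, and let $e$ be the ramification index. Then $\ord_F(h^*\omega)=e\ord_E(\omega)+m\delta$, where $\delta$ is the exponent of the different. We have $\delta\geq e-1$ by \cite[4.1.7]{MN}, and $\delta=e-1$ if the ramification is tame.
\end{proof}

\begin{lemma}\label{lem-fib}
Let $X\to B$ be a dominant morphism of connected smooth $K$-varieties, with smooth geometrically connected generic fiber $C$. Let $\beta$ and $\xi$ be non-zero rational canonical forms on $B$ and $C$. Let $b\in B^{\an}$ be divisorial, with completed residue field $L$ of ramification index $N$ over $K$. Then the divisorial points $x$ of $X^{\an}$ above $b$ are the divisorial points of $C_L^{\an}$, and
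\[\wt_{\beta\wedge\xi}(x)=\wt_\beta(b)+\frac{\wt_\xi(x)-1}{N}.\]
Here $\wt_\xi$ is computed on $C_L$, with respect to the normalized valuation of $L$.
\end{lemma}
\begin{proof}
The first assertion follows by counting transcendence degrees. Choose regular models $\cX$, $\cB$ and divisors $F$, $E$ defining $x$, $b$. After shrinking, there is a morphism $\cX\to\cB$ under which $F$ dominates $E$, say with ramification index $e$. Base change to $\widehat{\mathcal{O}}_{\cB,E}$ gives $\wt_\xi(x)=(\ord_F(\xi)+1)/e$, where the order is taken in $\omega_{\cX/\cB}$. By adjunction, $\ord_F(\beta\wedge\xi)=e\ord_E(\beta)+\ord_F(\xi)$. Now add $1$ and divide by $eN$.
\end{proof}

\begin{lemma}\label{lem-bc}
Let $X$ be smooth and geometrically connected, let $\omega$ be a non-zero canonical form on $X$, and let $K'/K$ be a finite extension, possibly inseparable. If $\wt_\omega(X_{K'})\geq1$ for the normalized valuation of $K'$, then $\wt_\omega(X)\geq1$.
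\end{lemma}
\begin{proof}
Let $R'$ be the valuation ring of $K'$, with uniformizer $t'$. Shrinking $X$, we can present a given divisorial point on a regular affine model $\cX$ with $\cX_k=NE$ and $E=\dv(s)$. We may also assume that the normalization $\cX'$ of $\cX\otimes_RR'$ is regular. The function $s$ vanishes on each component of the special fiber of $\cX'$. So the hypothesis implies that $s\omega/t'$ is a regular section of $\omega_{\cX'/R'}$.

Put $M=H^0(\cX,\omega_{\cX/R})$. The trace map of the normalization is the identity on generic fibers, and it sends $H^0(\cX',\omega_{\cX'/R'})$ into $M\otimes_RR'$. Hence $s\omega\in M\otimes_Rt'R'$. As $R'$ is free over $R$, there is an $R$-linear map $R'\to R$ sending $1$ to $1$ and $t'R'$ into $tR$. Applying it, we find $s\omega\in tM$, that is, $\ord_E(\omega)+1\geq N$.
\end{proof}

\subsection{Tori and Tate curves}
\sss Let $B$ be either $\Gm^n$ or the $n$-th power of the Tate curve $\Gm/t^{c\Z}$, with $c\geq2$. Put $\beta=\dlog z_1\wedge\dots\wedge\dlog z_n$. For $u\in\R^n$, the formula
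\[v_u\Big(\sum_\mu a_\mu z^\mu\Big)=\min_\mu\,(v(a_\mu)+\langle\mu,u\rangle)\]
defines a birational point $\gamma(u)$ of $B^{\an}$. The map $\gamma$ embeds $\R^n$, respectively $(\R/c\Z)^n$, into $B^{\an}$.

\begin{lemma}\label{lem-torus}
Every divisorial point $b\in B^{\an}$ satisfies $\wt_\beta(b)\geq1$. Equality holds if and only if $b=\gamma(u)$ with $u\in\Q^n$.
\end{lemma}
\begin{proof}
For $n=1$, apply \eqref{sss-MN}(a) to the minimal regular model of the Tate curve, or to the models $\operatorname{Spec}R[t^{-j}z,t^{j+1}z^{-1}]$ of $\Gm$, with $j\in\Z$. Their special fibers are reduced, $\beta$ generates their canonical sheaves, and their skeleta make up the image of $\gamma$. The general case follows by induction from Lemma \ref{lem-fib}.
\end{proof}

\begin{cor}\label{cor-dlog}
Let $g_0,\ldots,g_n\in K(X)^\times$, where $n=\dim X$, and assume that $\omega=g_0\dlog g_1\wedge\dots\wedge\dlog g_n$ is non-zero. Then $\wt_\omega(x)\geq1+v_x(g_0)$ for every divisorial point $x$.
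\end{cor}
\begin{proof}
The map $(g_1,\ldots,g_n)\colon X\dashrightarrow\Gm^n$ is generically \'etale, so Lemmas \ref{lem-cover} and \ref{lem-torus} apply.
\end{proof}

\section{Connectedness in codimension one}\label{sec-conn}
In this section, $k$ has characteristic zero. We first decompose canonical forms on a normal crossings variety, and then apply the result to the special fiber of a cyclic cover.

\subsection{Strongly connected polyhedra}
\begin{definition}
A non-empty finite complex of simplices is \emph{strongly connected} if it is a point, or if all its maximal faces have the same dimension $q\geq1$ and any two of them are joined by a chain of $q$-faces in which consecutive members share a $(q-1)$-face.
\end{definition}

\sss\label{sss-image} This property is invariant under subdivision, so it is a property of the underlying polyhedron. It passes to the image under a map of complexes that sends each face affinely and injectively into a face. Indeed, after subdivision such a map is simplicial, and it sends adjacent $q$-faces to equal or adjacent $q$-faces.

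\subsection{Some reminders on logarithmic forms}
\sss\label{sss-hodge} Let $V$ be a smooth proper connected complex variety of dimension $n$, and let $D$ be a reduced strict normal crossings divisor on $V$. We regard $V$ itself as a stratum of codimension zero. Every mixed Hodge structure $H$ has a Deligne splitting $H_{\C}=\bigoplus I^{p,q}$. It splits both filtrations and is preserved by morphisms \cite[\S3.1]{PS}. Write $I_q(V,D)$ for the summand $I^{n,q}$ of $H^n(V\smallsetminus D)$. The following facts are standard; see \cite[\S3.2]{De} and \cite[Chapters 4 and 5]{PS}.
\begin{enumerate}
\item[(H1)] We have $H^0(V,\omega_V(D))=F^nH^n(V\smallsetminus D,\C)=\bigoplus_{q=0}^nI_q(V,D)$, and $I_0(V,D)=H^0(V,\omega_V)$.
\item[(H2)] The residue along a component $D_1$ of $D$ maps $I_q(V,D)$ into $I_{q-1}(D_1,D')$, where $D'=(D-D_1)|_{D_1}$. This is because it comes from a morphism of mixed Hodge structures $H^n(V\smallsetminus D)\to H^{n-1}(D_1\smallsetminus D')(-1)$.
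\item[(H3)] The $q$-fold residues identify $I_q(V,D)$ with the kernel of
\[\bigoplus_{\operatorname{codim}W=q}H^0(W,\omega_W)\longrightarrow\bigoplus_{\operatorname{codim}W'=q-1}H^1(W',\omega_{W'}).\]
The sums run over strata. The $(W',W)$-entry is the Gysin map up to sign if $W\subset W'$, and zero otherwise.
\end{enumerate}
The kernel in (H3) is the part of type $(n,q)$ of the term $E_2^{-q,n+q}$ of the weight spectral sequence, which degenerates at $E_2$. No differential enters this part, since strata of codimension $q+1$ have no cohomology of type $(n-q-1,-1)$.

\subsection{Canonical forms on a normal crossings variety}
\sss Assume that $k$ is algebraically closed, and let $S$ be the reduced special fiber of a proper $sncd$-model. Its strata of codimension $c$ in $S$ correspond to the $c$-faces of the dual complex. For a stratum $V$, let $D_V$ be the union of the strata strictly contained in $V$. Adjunction identifies $\omega_S|_V$ with $\omega_V(D_V)$, canonically up to sign. We write $\theta_V$ for the restriction to $V$ of a section $\theta$ of $\omega_S$. Giving $\theta$ amounts to giving logarithmic forms $\theta_E$ on the components $E$ of $S$ whose residues cancel along each stratum of codimension one. The other forms $\theta_V$ are their iterated residues. The faces with $\theta_V\neq0$ form a subcomplex $\Supp(\theta)$ of the dual complex.

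\begin{prop}\label{prop-decomp}
Let a finite group $G$ act on $S$ over $k$, and let $\chi$ be a character of $G$. Let $\theta$ be a non-zero element of the eigenspace $H^0(S,\omega_S)^\chi$. Then $\Supp(\theta)$ is the union of the $G$-translates of at most $\dim H^0(S,\omega_S)^\chi$ strongly connected subcomplexes.
\end{prop}
\begin{proof}
By the Lefschetz principle, we may take $k=\C$. Let $H_q$ be the space of sections of $\omega_S$ whose restriction to each component $E$ lies in $I_q(E,D_E)$. By (H1) and (H2), the conditions on residues are homogeneous, so that $H^0(S,\omega_S)=\bigoplus_qH_q$. This grading is $G$-stable. If $V$ is a stratum of codimension $c$, restriction maps $H_q$ into $I_{q-c}(V,D_V)$. Writing $\theta=\sum\theta_q$ with $\theta_q\in H_q$, we therefore have
\[\Supp(\theta)=\bigcup_q\Supp(\theta_q).\]
So it suffices to treat the case $\theta\in H_q^\chi$, with the bound $\dim H_q^\chi$.

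Let $V$ correspond to a maximal face of $\Supp(\theta)$, of dimension $c$. Then $\theta_V$ is non-zero and has no residues. It lies both in $I_0(V,D_V)$ and in $I_{q-c}(V,D_V)$, so $c=q$. Thus $\Supp(\theta)$ is pure of dimension $q$. The same argument shows that an element of $H_q$ is determined by its restrictions to the strata of codimension $q$.

Consider the equivalence relation on the $q$-faces of $\Supp(\theta)$ generated by sharing a $(q-1)$-face. For $q=0$ we take equality. Each class spans a strongly connected subcomplex, and $G$ permutes the classes. Let $O$ be the union of a $G$-orbit of classes. We claim that there is an element $\theta^O\in H_q$ such that, for every stratum $W$ of codimension $q$,
\[\theta^O_W=\begin{cases}\theta_W&\text{if }W\in O,\\0&\text{otherwise.}\end{cases}\]

Fix a component $E$. Given a stratum $W'\subset E$ of codimension $q-1$, the strata $W\subset W'$ of codimension $q$ with $\theta_W\neq0$ all lie in one class. So the prescribed forms satisfy the equation indexed by $W'$ in (H3): it is either the equation satisfied by $\theta$, or all its terms vanish. Hence they are the residues of a unique form $\theta^O_E\in I_q(E,D_E)$.

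Now let $V$ be a connected component of the intersection of two components $E$, $E'$. The sum of the residues of $\theta_E^O$ and $\theta_{E'}^O$ along $V$ lies in $I_{q-1}(V,D_V)$. Its iterated residue along a stratum $W\subset V$ of codimension $q$ in $S$ vanishes. This is clear if $W\notin O$, and for $W\in O$ it follows from the corresponding property of $\theta$. By (H3), the sum is zero. Thus the forms $\theta^O_E$ glue, which proves the claim.

By uniqueness, each $\theta^O$ lies in $H_q^\chi$. As $O$ varies, these forms are linearly independent, since their supports have no $q$-face in common. So there are at most $\dim H_q^\chi$ orbits of classes.
\end{proof}

\subsection{The connectedness theorem}
\begin{theorem}\label{thm-main}
Assume that $k$ has characteristic zero. Let $X$ be a smooth, proper, geometrically connected $K$-variety, and let $\omega$ be a non-zero $m$-pluricanonical form on $X$ with divisor $Z$. Then $\Sk(X,\omega)$ is a union of at most
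\[h^0(X,\mathcal{O}_X(\lceil Z/m\rceil))\leq P_m(X)\]
strongly connected subpolyhedra.
\end{theorem}
\begin{proof}
The displayed inequality holds because $\lceil Z/m\rceil\leq Z$. Choose a proper $sncd$-model $\cX$ and an isomorphism $R\cong k[[t]]$. The base change of $\cX$ to $\overline{k}[[t]]$ is again an $sncd$-model. The induced map of dual complexes is injective on faces, and by \eqref{sss-MN}(b) it maps one Kontsevich--Soibelman skeleton onto the other. By \eqref{sss-image}, we may therefore assume that $k$ is algebraically closed. Replacing $\omega$ by $t^a\omega^{\otimes e}$ changes neither the skeleton nor $Z/m$. So we may also assume that $\wt_\omega(X)=0$.

Write $\omega=f\omega_0^{\otimes m}$, with $\omega_0$ a rational canonical form, and adjoin to $K(X)$ a root $y$ of $y^m=f$. This field extension is Galois, and its group $G$ acts on $y$ through a character $\chi$. Normalizing $\cX$ and applying functorial resolution \cite{Te1}, we get a $G$-equivariant proper $sncd$-model $\cY$ of a smooth variety $Y$ with function field $K(X)(y)$. It comes with a $G$-invariant morphism $h\colon\cY\to\cX$. The canonical form $\eta=y\,h^*\omega_0$ satisfies $\eta^{\otimes m}=h^*\omega$, so it is regular on $Y$. By Lemma \ref{lem-cover}, we have $\wt_\eta(Y)=0$, and $h$ maps the essential points of $Y$ onto those of $X$. Since both skeleta are compact,
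\begin{equation}\label{eq-onto}h(\Sk(Y,\eta))=\Sk(X,\omega).\end{equation}

Consider a closed face of $\Sk(Y,\eta)$, and let $\zeta$ be the generic point of its stratum. Its image consists of points of $\Sk(\cX)$ whose centers specialize to $h(\zeta)$. So the image lies in the closed face of the smallest stratum through $h(\zeta)$. The map between these faces is affine, because the components of $\cX_k$ pull back to divisors supported on $\cY_k$. It has finite fibers, because a valuation has finitely many extensions to $K(Y)$. Hence it is injective.

Put $S=(\cY_k)_{\red}$. By \eqref{sss-MN}(b), the form $\eta$ is a section of $\omega_{\cY/R}(S)$, and its restriction $\theta\in H^0(S,\omega_S)^\chi$ has support $\Sk(Y,\eta)$. By Proposition \ref{prop-decomp}, \eqref{sss-image} and \eqref{eq-onto}, the skeleton $\Sk(X,\omega)$ is a union of at most $\dim H^0(S,\omega_S)^\chi$ strongly connected subpolyhedra.

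It remains to bound this dimension. Consider the exact sequence
\[0\to\omega_{\cY/R}\to\omega_{\cY/R}(S)\to\omega_S\to0.\]
By \eqref{sss-MN}(c), the torsion module $H^0(S,\omega_S)$ maps to zero in $H^1(\cY,\omega_{\cY/R})$. So $H^0(S,\omega_S)^\chi$ is a quotient of the free module $H^0(\cY,\omega_{\cY/R}(S))^\chi$, and
\[\dim_kH^0(S,\omega_S)^\chi\leq\dim_KH^0(Y,\omega_Y)^\chi.\]
An element of the last space has the form $g\eta$ with $g\in K(X)$. Let $D$ be a prime divisor on $X$, and let $D'$ be a prime divisor on $Y$ dominating it, with ramification index $e$. Then
\[0<\ord_{D'}(g\eta)+1=e\Big(\ord_D(g)+\frac{\ord_D(\omega)}{m}+1\Big).\]
This gives $\ord_D(g)\geq-\lceil\ord_D(\omega)/m\rceil$. Hence $g\in H^0(X,\mathcal{O}_X(\lceil Z/m\rceil))$.
\end{proof}

\begin{cor}\label{cor-conn}
In the situation of Theorem \ref{thm-main}, the skeleton $\Sk(X,\omega)$ has at most $P_m(X)$ connected components. If $P_m(X)=1$, it is pure-dimensional and connected in codimension one.\qed
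\end{cor}

\section{Skeleta with prescribed homotopy type}\label{sec-real}
We continue to assume that $k$ has characteristic zero.

\subsection{Quotients of simplicial complexes}
\sss\label{sss-L} Let $\Sigma$ be a non-empty simplicial complex whose vertices form a subset of $\{1,\ldots,n\}$. We realize it as a union $|\Sigma|$ of faces of the standard simplex in $\R^n$. Let $G$ be a group of even permutations of $\{1,\ldots,n\}$ that preserves $\Sigma$. It acts on $T=\Gm^n$ and fixes the form $\beta$. Define $G$-invariant rational functions on $T$ by
\[\vartheta=\sum_\sigma\prod_{i\in\sigma}z_i^{-1},\qquad f=z_1+\dots+z_n+\frac{t}{z_1\cdots z_n}+\frac{1}{t\vartheta},\]
where $\sigma$ runs over the maximal simplices of $\Sigma$. All coefficients are positive integers, so no cancellation occurs in the residue field. Thus
\begin{equation}\label{eq-vf}
v_u(f)=\min\Big\{u_1,\ldots,u_n,\ 1-\sum_{i=1}^nu_i,\ \max_\sigma\sum_{i\in\sigma}u_i-1\Big\}.
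\end{equation}
This number is at most $0$, and it equals $0$ if and only if $u\in|\Sigma|$.

For a prime divisor $D$ on a smooth birational model of $T$ over $K$, put $a(D)=\ord_D(\beta)+1$. This is the log discrepancy of $D$ for a toric compactification of $T$ with its boundary. So $a(D)\geq0$, with equality exactly for the toric valuations $\ord_w$, where $w\in\Z^n$ is primitive. The order $\ord_w(f)$ is given by \eqref{eq-vf} with $u=w$ and the constant terms omitted. Hence
\begin{equation}\label{eq-ordw}-\textstyle\sum_i|w_i|\leq\ord_w(f)<0.\end{equation}

\begin{lemma}\label{lem-d}
For every sufficiently large integer $d$, the following hold.
\begin{enumerate}
\item Every divisorial point $b\in T^{\an}$ satisfies $\wt_\beta(b)-v_b(f)/d\geq1$. Equality holds if and only if $b=\gamma(u)$ with $u\in|\Sigma|\cap\Q^n$.
\item Every prime divisor $D$ as above satisfies $a(D)>\ord_D(f)/d$.
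\end{enumerate}
\end{lemma}
\begin{proof}
Choose a regular proper $R$-scheme $\cB$ with function field $K(T)$, and a reduced strict normal crossings divisor $H$ containing the supports of $\cB_k$, $\dv(f)$ and $\dv_{\cB}(\beta)$. Put
\[\Delta=\dv_{\cB}(\beta)+H-\cB_k.\]
By Lemma \ref{lem-torus} and the inequality $a(D)\geq0$, this divisor is effective. A component of $H$ not occurring in $\Delta$ defines a point $\gamma(u)$ or a toric valuation. So $f$ has order at most zero along it. Hence $\dv(f)\leq d_0\Delta$ for some $d_0>0$. Let $d>d_0$.

Since $(\cB,H)$ is log canonical \cite[2.11]{Ko1}, we have $\wt_\beta(b)-1\geq v_b(\Delta)\geq v_b(f)/d_0$. Therefore
\[\wt_\beta(b)-\frac{v_b(f)}{d}\geq1+\Big(1-\frac{d_0}{d}\Big)(\wt_\beta(b)-1).\]
The left side is thus at least $1$, and it equals $1$ exactly when $\wt_\beta(b)=1$ and $v_b(f)=0$. This proves (1).

The inequality in (2) holds for the components of $H_K$, by the choice of $d$ and \eqref{eq-ordw}. So $\frac1d\dv(f)-\dv(\beta)$ is a $\Q$-divisor on $\cB_K$ with normal crossings support and coefficients less than $1$. All its log discrepancies are positive \cite[2.11]{Ko1}, which is (2).
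\end{proof}

\begin{prop}\label{prop-quot}
Let $r$ be the number of $G$-orbits of maximal simplices of $\Sigma$. There exist a smooth, projective, geometrically connected $K$-variety $X$ with $p_g(X)\leq r$ and a non-zero canonical form $\omega$ on $X$ such that $\Sk(X,\omega)$ is homeomorphic to $|\Sigma|/G$.
\end{prop}
\begin{proof}
Let $\Pi$ be the Newton polytope of $\vartheta$. It is spanned by vertices of a unit cube, so its only lattice points are the exponents of $\vartheta$. Choose $d\geq3$ as in Lemma \ref{lem-d}, so large that $\Pi+[-1/d,1/d]^n$ contains no further lattice points. Consider the hypersurface
\[s_1^d+\dots+s_{d-1}^d=f\]
over the field $K(T)^G$. Let $X$ be a smooth projective $K$-variety with the same function field. It is geometrically connected. Put
\[\omega=\beta\wedge\frac{ds_1\wedge\dots\wedge ds_{d-2}}{s_{d-1}^{d-1}}.\]

Let $Y$ be a smooth projective variety with function field $K(T)(y)$, where $y^d=f$. Let $V\subset\mathbb{P}^{d-1}_K$ be the Fermat hypersurface with affine equation $\sum(s_i')^d=1$, and let $\xi$ be its standard canonical form. The pair $(V,\xi)$ has good reduction. The substitution $s_i=ys_i'$ defines a dominant generically finite map $Y\times V\dashrightarrow X$, under which $\omega$ pulls back to $y^{-1}\beta\wedge\xi$.

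We first compute the canonical forms on $X$. The generic fiber over $T/G$ has geometric genus one. So every canonical form on $X$ equals $g\omega$ for some $g\in K(T)^G$. In characteristic zero, regularity of a rational canonical form on a smooth proper variety can be tested on a smooth proper model of a finite extension of the function field. Hence $g\omega$ is regular if and only if $gy^{-1}\beta$ is regular on $Y$. By the ramification formula, this means that
\begin{equation}\label{eq-reg}\ord_D(g)+a(D)>\ord_D(f)/d\end{equation}
for all $D$. By Lemma \ref{lem-d}(2), the form $\omega$ itself is regular.

Suppose that $g$ satisfies \eqref{eq-reg}. For $D\subset T$ we have $a(D)=1$ and $\ord_D(f)\geq-\ord_D(\vartheta)$. This gives $\ord_D(g\vartheta)>-1$, so $g\vartheta$ is a Laurent polynomial. For toric valuations, \eqref{eq-ordw} gives
\[\ord_w(g\vartheta)>\ord_w(\vartheta)-\tfrac1d\textstyle\sum_i|w_i|.\]
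So the exponents of $g\vartheta$ lie in $\Pi+[-1/d,1/d]^n$, and they are exponents of $\vartheta$. Since $g\vartheta$ is $G$-invariant, we get $p_g(X)\leq r$.

We now compute the skeleton. The monomials $s^I$ with $I_{d-1}<d$ form a basis of $K(T)^G[s_1,\ldots,s_{d-1}]$ over $K(T)^G$. For $u\in|\Sigma|$, consider the formula
\[\sum_Ig_Is^I\longmapsto\min_Iv_u(g_I).\]
It defines a birational point $\rho(u)\in X^{\an}$. Indeed, as $v_u(f)=0$, it is obtained by extending $v_u$ in any way to $K(Y)$, passing to the point of $(Y\times V)^{\an}$ given by the special fiber of $V$, and restricting to $K(X)$. By Lemmas \ref{lem-cover}, \ref{lem-fib} and \ref{lem-d}(1), the essential points of $X$ are exactly the points $\rho(u)$ with $u$ rational.

The map $\rho$ is continuous and $|\Sigma|$ is compact, so $\Sk(X,\omega)=\rho(|\Sigma|)$. Finally, $\rho(u)=\rho(u')$ if and only if $v_u$ and $v_{u'}$ agree on $K(T)^G$. This happens if and only if $u$ and $u'$ lie in the same $G$-orbit.
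\end{proof}

\subsection{The connectedness theorem is optimal}
\sss A finite $\Delta$-complex is obtained from finitely many ordered simplices by identifying faces through order-preserving linear isomorphisms. Distinct faces of one simplex may be identified. A simplex is maximal if it is not a proper face of another one.

We need Herwig's theorem \cite{He}: \emph{every finite structure $\mathcal{A}$ in a finite relational language is an induced substructure of a finite structure $\mathcal{B}$ such that each isomorphism between induced substructures of $\mathcal{A}$ extends to an automorphism of $\mathcal{B}$.}

\begin{theorem}\label{thm-real}
Assume that $k$ has characteristic zero, and let $Q$ be a non-empty finite $\Delta$-complex with $r$ maximal simplices. Then $Q$ is homeomorphic to $\Sk(X,\omega)$ for a smooth, projective, geometrically connected $K$-variety $X$ with $p_g(X)\leq r$ and a non-zero canonical form $\omega$ on $X$.
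\end{theorem}
\begin{proof}
Write $Q$ as a quotient of the disjoint union of ordered simplices $\sigma_1,\ldots,\sigma_r$, and let $\mathcal{A}$ be the vertex set of this disjoint union. Each face $\tau$ of some $\sigma_j$ determines a simplex $[\tau]$ of $Q$. For each simplex $s$ of $Q$, put a relation on $\mathcal{A}$ consisting of the increasing lists of vertices of the faces $\tau$ with $[\tau]=s$. Choose $\mathcal{B}$ as in Herwig's theorem and put $G=\operatorname{Aut}(\mathcal{B})$. Let $\Sigma$ be the simplicial complex generated by the $G$-translates of the $\sigma_j$.

If $[\tau]=[\tau']$, the increasing bijection $\tau\to\tau'$ is an isomorphism of substructures, so it is induced by an element of $G$. Conversely, suppose that $g\in G$ maps $\tau$ onto $\tau'$. Since $g$ preserves the relation attached to $[\tau]$, we have $[\tau]=[\tau']$ and $g|_\tau$ is increasing. Hence $|\Sigma|/G$ is homeomorphic to $Q$, and $\Sigma$ has at most $r$ orbits of maximal simplices. We make $G$ act by even permutations by adding two indices that are interchanged by its odd elements. Now apply Proposition \ref{prop-quot}.
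\end{proof}

\begin{example}\label{ex-dunce}
Identifying the three edges of an ordered triangle gives the dunce hat. It is therefore the skeleton of a variety of geometric genus one. Three sheets meet along its edge, so it is not a pseudo-manifold with boundary.
\end{example}

\begin{cor}\label{cor-homotopy}
Assume that $k$ has characteristic zero. For a non-empty finite simplicial complex $Q$ and an integer $g\geq1$, the following are equivalent.
\begin{enumerate}
\item $Q$ is homotopy equivalent to $\Sk(X,\omega)$ for a smooth, projective, geometrically connected $K$-variety $X$ with $p_g(X)\leq g$ and a non-zero canonical form $\omega$ on $X$.
\item $Q$ has at most $g$ connected components.
\end{enumerate}
\end{cor}
\begin{proof}
Corollary \ref{cor-conn} shows that (1) implies (2). For the converse, by Theorem \ref{thm-real} it suffices to show that a connected complex $Q$ is homotopy equivalent to a $\Delta$-complex with one maximal simplex.

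List the maximal simplices of $Q$ so that each one after the first meets an earlier one. Take disjoint copies of them, and attach each copy to an earlier one at a single common vertex. The result is a contractible complex $Q'$, with a simplicial surjection $Q'\to Q$ that is injective on simplices. Order the vertices of $Q$ and $Q'$ so that this map is non-decreasing. Let $\sigma$ be the full simplex on the vertices of $Q'$. Then $\sigma\cup_{Q'}Q$ is a $\Delta$-complex with one maximal simplex. It deformation retracts onto $Q$, because $\sigma$ deformation retracts onto $Q'$.
\end{proof}

\section{Positive residue characteristic}\label{sec-p}
In this section, $k$ has characteristic $p>0$. We construct genus one curves $C_\phi$ whose weight detects how close $\phi$ is to $1$. Then we let $\phi$ vary over a product of Tate curves. No resolution of singularities is used.

\subsection{A family of genus one curves}
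\sss\label{sss-E} Lift a supersingular elliptic curve over $\mathbb{F}_p$ to an elliptic curve $\cE$ over $R$. If $K$ has characteristic $p$, choose the lift with transcendental $j$-invariant, so that it is generically ordinary. We replace $K$, once and for all, by a finite extension over which $E=\cE_K$ has a point $P$ of order $p$.

The point $P$ reduces to the origin $O$. Let $\lambda\in\mathfrak{m}\smallsetminus\{0\}$ be its parameter in the formal group. Then
\begin{equation}\label{eq-lambda}p\in\lambda^{p-1}\mathfrak{m}.\end{equation}
This is trivial if $p=0$ in $K$. Otherwise, write $[p](z)=pf_1(z)+f_2(z^p)$ as in \cite[IV.4.4]{Si1}. Here $f_1(z)=z+\cdots$, and the linear coefficient of $f_2$ lies in $\mathfrak{m}$ by supersingularity. So \eqref{eq-lambda} follows from $[p](\lambda)=0$. We put $\mathcal{P}=\mathcal{O}_{\cE}(P-O)$.

\begin{lemma}\label{lem-E}
There is a cover of $\cE$ by affine opens $\cU_i$ meeting $\cE_k$, on which $\mathcal{P}$ is trivial with transition functions $g_{ij}=1+\lambda c_{ij}$. There are units $h_i=1+\lambda^pe_i$ on $\cU_i$ such that $h_i=g_{ij}^ph_j$. Here $c_{ij}$ and $e_i$ are regular functions, and $de_i$ generates $\Omega^1_{\cE/R}$ at each point of $(\cU_i)_k$.
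\end{lemma}
\begin{proof}
Since $\cE\cong\operatorname{Pic}^0_{\cE/R}$, the bundle $\mathcal{P}$ is trivial modulo $\lambda$ but not modulo $t\lambda$. Lift a trivialization modulo $\lambda$ on affine opens covering $\cE_k$. These opens cover $\cE$ by properness. This gives the $g_{ij}$, and the reductions $\overline{c}_{ij}$ define a non-zero class in $H^1(\cE_k,\mathcal{O})$.

Let $(h_i)$ be a trivializing section of $\mathcal{P}^p$. By \eqref{eq-lambda}, we have $g_{ij}^p\equiv1+\lambda^pc_{ij}^p$ modulo $t\lambda^p$. So the $h_i$ glue modulo $\lambda^p$ to a constant unit, which we may take to be $1$. Then $\overline{e}_i-\overline{e}_j=\overline{c}_{ij}^{\,p}$, and the forms $d\overline{e}_i$ glue to a regular form on $\cE_k$. If this form were zero, we could write $\overline{e}_i=b_i^p$ over $\overline{k}$, and $\overline{c}_{ij}=b_i-b_j$ would be a coboundary. So it vanishes nowhere.
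\end{proof}

\sss\label{sss-C} For a field $L\supset K$ and $\phi\in L^\times$, let $C_\phi\to E_L$ be the cover defined by
\[y_i^p=\phi h_i,\qquad y_i=g_{ij}y_j.\]
In characteristic zero it is \'etale. In characteristic $p$, the forms $\dlog h_i$ glue to a non-zero regular form on $E$, so the $dh_i$ vanish nowhere on $E$. In both cases $C_\phi$ is smooth. It is geometrically connected, because $H^0(E,\mathcal{P}^j)=0$ when $p\nmid j$.

Let $\alpha$ generate $\Omega^1_{\cE/R}$ and write $de_i=e_i'\alpha$. The forms
\begin{equation}\label{eq-res}\frac{\lambda^{p-1}y_i^{p-1}\,dy_i\wedge\alpha}{y_i^p-\phi h_i}\end{equation}
agree on overlaps. Up to sign, their Poincar\'e residue is the nowhere vanishing form
\[\xi=\frac{h_i}{\lambda e_i'}\dlog y_i\]
on $C_\phi$. If $\phi=1+\lambda^pF$, the substitution $y_i=1+\lambda w_i$ turns the equation of $C_\phi$ into
\begin{equation}\label{eq-SOS}\Phi(w_i)=Fh_i+e_i,\qquad\Phi(w)=\frac{(1+\lambda w)^p-1}{\lambda^p}.\end{equation}
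This is the degeneration of Kummer's equation used by Sekiguchi, Oort and Suwa \cite{SOS}. By \eqref{eq-lambda}, the monic polynomial $\Phi$ has coefficients in $R$ and reduces to $w^p$.

\begin{lemma}\label{lem-C}
Let $L$ be a complete discretely valued extension of $K$, with valuation ring $L^\circ$.
\begin{enumerate}
\item If $\phi=1+\lambda^pF$ with $F\in L^\circ$, then $(C_\phi,\xi)$ has good reduction.
\item For every $\phi\in L^\times$, we have $\wt_\xi(C_\phi)\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equations \eqref{eq-SOS}, glued by $w_i=c_{ij}+g_{ij}w_j$, define a finite flat cover of $\cE\otimes_RL^\circ$. Its special fiber is given by $w_i^p=\overline{F}+\overline{e}_i$. By Lemma \ref{lem-E}, this curve is smooth and $dw_i$ generates its canonical sheaf. So $\xi=(h_i/e_i'y_i)\,dw_i$ is a generator along the special fiber as well.

(2) Over $L(\phi^{1/p})$, the pair $(C_\phi,\xi)$ is isomorphic to $(C_1,\xi)$. Now apply (1) and Lemma \ref{lem-bc}.
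\end{proof}

\subsection{Fibrations over products of Tate curves}
\sss On the Tate curve $\Gm/q^{\Z}$, with $q=t^c$ and $c\geq1$, the Weierstrass coordinate has the expansion
\[\wp(z)=\sum_{j\geq1}\frac{j}{1-q^j}(z^j+q^jz^{-j}-2q^j)\]
for $0<v(z)<c$ \cite[V.3]{Si2}. The dominant terms are $z$ and $q/z$. By periodicity and continuity, we get for all $u\in\R$
\begin{equation}\label{eq-wp}v_u(\wp)=v_u(z\,d\wp/dz)=\operatorname{dist}(u,c\Z).\end{equation}

\begin{prop}\label{prop-p}
Let $A=(\Gm/t^{c\Z})^n$ with $c\geq2$, and put $\partial=z_1\partial/\partial z_1$. Let $F\in K(A)^\times$ satisfy $v_u(\partial F)=v_u(F)$ for all $u$. Assume that
\[\Sigma=\{u\in(\R/c\Z)^n\mid v_u(F)\geq0\}\]
is non-empty and that its rational points are dense in it. Then there is a smooth, projective, geometrically connected $K$-variety $X$ of dimension $n+1$ with $p_g(X)=1$, whose non-zero canonical forms have skeleton homeomorphic to $\Sigma$.
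\end{prop}
\begin{proof}
\emph{Construction of $X$.} Write $F=g/s^p$, where $s$ is a section of a very ample line bundle $\mathcal{L}$ on $A$ and $g$ is a section of $\mathcal{L}^p$. If $g'\in H^0(A,\mathcal{L}^p)$ is close enough to zero, then $v_u(g'/s^p)>v_u(F)$ for all $u$, by compactness. Moreover, $v_u(\partial f)\geq v_u(f)$ for every rational function $f$. So replacing $g$ by $g+g'$ affects neither the hypothesis nor $\Sigma$. By Bertini's theorem, we may thus assume that $\sigma=s^p+\lambda^pg$ has a smooth divisor.

Let $\pi\colon X\to A\times E$ be the cover obtained by taking a $p$-th root of $\sigma\boxtimes(h_i)$ in $\mathcal{M}=\mathcal{L}\boxtimes\mathcal{P}$. It is smooth above the zeroes of $\sigma$ by our assumption, and smooth elsewhere as in \eqref{sss-C}. We have
\[\pi_*\mathcal{O}_X=\bigoplus_{j=0}^{p-1}\mathcal{M}^{-j},\qquad\pi_*\omega_X=\bigoplus_{j=0}^{p-1}\mathcal{M}^j.\]
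Only the summands with $j=0$ have global sections. So $X$ is geometrically connected and $p_g(X)=1$.

The generic fiber of $X\to A$ is $C_\phi$, with $\phi=1+\lambda^pF$. Put $\omega=\beta\wedge\xi$. The product of \eqref{eq-res} with $\beta$ is unchanged if we replace $s$ by a local generator of $\mathcal{L}$. Its denominator then becomes a local equation of $X$. Hence $\omega$ is regular on $X$.

\emph{The essential points.} Let $x\in X^{\an}$ be divisorial, with image $b\in A^{\an}$. Lemmas \ref{lem-fib}, \ref{lem-C}(2) and \ref{lem-torus} give
\[\wt_\omega(x)\geq\wt_\beta(b)\geq1.\]
If $\wt_\omega(x)=1$, then $b=\gamma(u)$ for a rational $u$. For each rational $u\in\Sigma$, there is exactly one point of weight $1$ above $\gamma(u)$, by Lemma \ref{lem-C}(1).

We claim that $\wt_\omega(x)>1$ if $b=\gamma(u)$ and $u\notin\Sigma$. Choose $i$ such that the center of $v_x$ on $\cE$ lies in $\cU_i$, and drop the index $i$. Then $v_x(e)\geq0$ and $v_x(h)=v_x(e')=0$. Put
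\[\Omega=\dlog\wp(z_2)\wedge\dots\wedge\dlog\wp(z_n),\]
and write $\sim$ for equality up to a factor of valuation zero at $x$. By \eqref{eq-wp} and the hypothesis on $\partial F$, we have $\beta\sim F^{-1}dF\wedge\Omega$. The equation $y^p=\phi h$ gives
\[p\dlog y=\lambda^p\Big(\frac{dF}{\phi}+\frac{de}{h}\Big),\]
so that $dF\wedge\dlog y\sim\phi\,de\wedge\dlog y$. Since $\dlog y=(\lambda w/y)\dlog w$, we obtain
\begin{align*}
\omega&\sim\frac{\phi e}{\lambda F}\,\dlog e\wedge\Omega\wedge\dlog y\\
&=\frac{\phi ew}{Fy}\,\dlog e\wedge\Omega\wedge\dlog w.
\end{align*}
By Corollary \ref{cor-dlog}, it suffices to show that one of the two coefficients has positive valuation.

If $v_x(\lambda^pF)\leq0$, then $v_x(\phi)\geq v_x(\lambda^pF)$. The first coefficient then has valuation at least $(p-1)v(\lambda)>0$. If $v_x(\lambda^pF)>0$, then $v_x(\phi)=v_x(y)=0$. As $v_x(F)<0$, equation \eqref{eq-SOS} gives $v_x(w)=v_x(F)/p$. The second coefficient then has valuation at least $(1/p-1)v_x(F)>0$. This proves the claim.

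\emph{The skeleton.} For any $u\in\Sigma$, let $\iota(u)\in(A\times E)^{\an}$ be the point above $\gamma(u)$ defined by the special fiber of $\cE$. Explicitly, it is the valuation $\sum f_j\otimes m_j\mapsto\min_jv_u(f_j)$, where $(m_j)$ is the monomial $R$-basis of the affine Weierstrass algebra of $\cE$. Thus $\iota$ is a continuous injection. In the residue field of $\iota(u)$, the element $\overline{F}+\overline{e}$ is not a $p$-th power, because $d\overline{e}\neq0$ on $\cE_k$. By \eqref{eq-SOS}, the valuation $\iota(u)$ therefore has a unique extension to $K(X)$.

So $\widetilde{\Sigma}=\pi^{-1}(\iota(\Sigma))$ is a compact set of birational points that maps homeomorphically onto $\Sigma$. We have shown that the essential points are the points of $\widetilde{\Sigma}$ above the rational points of $\Sigma$. They are dense in $\widetilde{\Sigma}$, so $\Sk(X,\omega)=\widetilde{\Sigma}$.
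\end{proof}

\subsection{Every complex is a skeleton}
\begin{theorem}\label{thm-p}
Assume that $k$ has characteristic $p>0$. After replacing $K$ by a finite extension, the following holds. For every non-empty finite simplicial complex $Q$, there exist a smooth, projective, geometrically connected $K$-variety $X$ of geometric genus one and a non-zero canonical form $\omega$ on $X$ such that $\Sk(X,\omega)$ is homeomorphic to $Q$. If $Q$ is a finite set, one can take $X$ to be a surface.
\end{theorem}
\begin{proof}
We use the extension chosen in \eqref{sss-E}. Label the vertices of $Q$ by $2,\ldots,n$, take $c=3$, and write $\wp_j=\wp(z_j)$. Consider the following conditions on $(u_2,\ldots,u_n)\in(\R/3\Z)^{n-1}$:
\begin{itemize}
\item $v_u(\wp_j\cdot\wp(z_j/t))\leq1$ for $2\leq j\leq n$;
\item $v_u(\wp_2\cdots\wp_n)=1$;
\item $v_u(\sum_{j\in J}\wp_j)\leq0$ for each non-empty set of vertices $J$ that is not a face of $Q$.
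\end{itemize}
By \eqref{eq-wp}, the first condition says that $u_j\in[0,1]$. In that case $v_u(\wp_j)=u_j$, and the second condition says that $\sum_{j\geq2}u_j=1$. For the third, note that $v_u(\sum_{j\in J}\wp_j)=\min_{j\in J}v_u(\wp_j)$. Indeed, the terms have distinct valuations when $1,u_1,\ldots,u_n$ are linearly independent over $\Q$, and the general case follows by continuity. So our conditions define the standard realization of $Q$. We can rewrite them as $v_u(f_l)\geq0$ for $1\leq l\leq r$, where the $f_l$ are non-zero rational functions on $A$ that do not depend on $z_1$.

Put $f_0=1$ and
\[F=\sum_{l=0}^rf_l\,\wp_1^{-1-pl},\qquad\text{so that}\qquad\partial F=-\frac{\partial\wp_1}{\wp_1}\sum_{l=0}^r(1+pl)f_l\,\wp_1^{-1-pl}.\]
The same continuity argument, together with \eqref{eq-wp}, shows that
\[v_u(\partial F)=v_u(F)=\min_l\,\big(v_u(f_l)-(1+pl)\operatorname{dist}(u_1,3\Z)\big).\]
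This number is non-negative exactly on $\{0\}\times Q$. So Proposition \ref{prop-p} gives the first assertion.

For a set of $c\geq2$ points, take $A=\Gm/t^{c\Z}$. Let $F$ be the pull-back of $1/\wp$ under the isogeny $A\to\Gm/t^{\Z}$. By \eqref{eq-wp}, Proposition \ref{prop-p} applies with $\Sigma=\Z/c\Z$, and it produces a surface. For a single point, take $X=E\times E$.
\end{proof}

\end{document}
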